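# Explicit rational approximations to Euler's constant with a positive exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Assche and Wolfs constructed rational approximations to Euler's constant $\gamma$ with error $\exp(-(4+o(1))n^{3/4})$ and denominators of factorial size. We give a closed formula for rationals $p_n/q_n$ with exponentially small error and denominators of only exponential size. They satisfy $0<\gamma-p_n/q_n<q_n^{-0.43}$ for large $n$. The construction extends to $\gamma+\ln x$ and to the Gompertz constant. A second construction gives a series for $\gamma$, indexed by partitions, whose partial sums have exponent at least $0.369$. It belongs to a family of series whose proved exponents tend to $1$.

## 1. Introduction

Write $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$, and $d_k=\operatorname{lcm}(1,\dots,k)$. As in [13], the quality of approximations $p_n/q_n$ to a real number $\xi$ is measured by
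$$r_n=-\frac{\ln|\xi-p_n/q_n|}{\ln q_n}.$$
We call $\liminf r_n$ the *exponent* of the sequence. If $p_n/q_n\to\xi$ with non-zero errors and exponent greater than $1$, then $\xi$ is irrational.

Rounding $\xi$ itself always gives exponent at least $1$. The content of a result in this subject, including that of [13], therefore lies in the explicit construction of the approximants, by integrals, recurrences or series. This is Nesterenko's convention [8]; see also [5].

### Known results

The following bounds have been proved for $\gamma$.

| Source | Error bound | $\ln q_n$ | Order of the resulting bound on $r_n$ |
|---|---|---|---|
| Aptekarev et al. [2] | $\exp(-cn^{1/2})$ | $O(n\ln n)$ | $n^{-1/2}/\ln n$ |
| Rivoal [10] | $\exp(-cn^{2/3})$ | $O(n\ln n)$ | $n^{-1/3}/\ln n$ |
| Van Assche and Wolfs [13, Thm. 1.2] | $\exp(-cn^{3/4})$ | $O(n\ln n)$ | $n^{-1/4}/\ln n$ |
| Kh. and T. Hessami Pilehrood [6], any fixed integer $a\ge3$ | $\exp(-c_an^{1-1/a})$ | $O(n\ln n)$ | $n^{-1/a}/\ln n$ |
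| Elsner [4] | $\exp(-cn)$ | $O(n^2)$ | $1/n$ |

Section 5 of [13] sketches another family with the same orders as [6]. Kalisch et al. [7] recently found infinitely many Apéry-like recurrences for $\gamma$. Adell and Lekuona [1] and Burnol [3] give geometrically convergent approximations, but I know of no bound $e^{O(n)}$ for their denominators. Sondow's linear forms [11, 12] have exponential decay and exponential denominators, but they contain $n$ logarithms.

For the Gompertz constant $\delta=eE_1(1)$, [13, Thm. 1.3] gives a bound on $r_n$ of order $n^{-1/4}/\ln n$.

All of these bounds on $r_n$ tend to $0$. To my knowledge, a positive exponent has not been proved for any construction of this kind, for either $\gamma$ or $\delta$.

### The main construction

For $n\ge1$ put
$$N=8n,\qquad h=7n,\qquad Q=\binom{2n}{n},\qquad W=Q\binom{N}{n}^2 .$$
Let $m$ be the least integer with $(N/2)^m\ge N^4W$. Let $w_1,w_2,\dots$ be the primes in $(n,N]$ in increasing order, followed by $N,N,N,\dots$. Define
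$$M_i=w_i\left\lceil \frac{N^2}{w_i}\right\rceil,\qquad D=\prod_{i=1}^mM_i,\qquad P(y)=\prod_{i=1}^m\Bigl(1-\frac y{M_i}\Bigr).$$
For $N/2\le k<N$ put $u_k=\lfloor N^2/k\rfloor$ and
$$\lambda_k=\int_{ku_k}^{(k+1)u_k}\frac{1-P(y)}{y}\,dy .$$
The integrand is a polynomial, so $\lambda_k$ is rational. Set
$$L(j)=\sum_{k=j}^{N-1}\lambda_k\quad (N/2\le j\le N),\qquad L(j)=L(2j)+L(N/2)\quad(1\le j<N/2).$$
Finally, let $c_j=2\sum_{k=j}^n\binom nk^2(H_k-H_{n-k})$, and define
$$\gamma_n=\frac1Q\left(\sum_{k=0}^n\binom nk^2H_{h+k}+\sum_{j=1}^nc_jL(h+j)\right)-L(1),
\qquad q_n=Q\operatorname{lcm}(d_N,\,d_nd_mD).$$

The relevant constants are
$$\sigma=\ln\frac{2^{50}}{7^{14}}=7.4146\ldots,\qquad \tau=1+\ln4+2\sigma=17.2155\ldots$$

**Theorem 1.** For every $n\ge1$, the number $p_n=q_n\gamma_n$ is an integer and
$$\frac1{8N^2W}\le\gamma-\frac{p_n}{q_n}\le\frac1W. \tag{1}$$
Moreover $\ln W=\sigma n+O(\ln n)$ and $\ln q_n=\tau n+o(n)$. Hence $r_n\to\sigma/\tau=0.4306\ldots$, and
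$$0<\gamma-\frac{p_n}{q_n}<q_n^{-0.43}\qquad\text{for all large }n.$$

Reducing the fractions to lowest terms can only increase $r_n$.

The next statement improves Theorem 1.2 of [13] for every $x>0$, and Theorem 1.3 of [13] for every rational $x>0$.

**Corollary 2.**

(a) The polynomials
$$B_n(x)=q_n(1+x)^n,\qquad A_n(x)=B_n(x)\Biggl(\gamma_n+\sum_{\substack{1\le j\le n\\ j\text{ odd}}}\frac2j\Bigl(\frac{x-1}{x+1}\Bigr)^j\Biggr)$$
lie in $\mathbb Z[x]$ and have degree at most $n$. For each fixed real $x>0$ we have $\ln B_n(x)=O(n)$ and
$$\gamma+\ln x-\frac{A_n(x)}{B_n(x)}=O\Bigl(e^{-7n}+\Bigl|\frac{x-1}{x+1}\Bigr|^n\Bigr).$$

(b) Let $x=b/c$ with fixed positive integers $b,c$. For $N\ge\max(b,c)$ put $\gamma_n(x)=\gamma_n+L(c)-L(b)$. Then $q_n\gamma_n(x)\in\mathbb Z$ and
$$\gamma+\ln x-\gamma_n(x)\sim\gamma-\gamma_n.$$
The exponent is again $0.4306\ldots$.

(c) For the same $x$ put $J=\lceil(1+(\ln n)^{-1/2})\sigma n/\ln n\rceil$ and
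$$\delta_n(x)=\sum_{k=0}^J\frac{x^k}{k!}\bigl(H_k-\gamma_n(x)\bigr).$$
Then $c^JJ!\,q_n\delta_n(x)\in\mathbb Z$ for large $n$, and
$$\delta_n(x)-e^xE_1(x)\sim e^x(\gamma-\gamma_n).$$
The exponent is $\sigma/(\sigma+\tau)=0.3010\ldots$. The case $x=1$ is the Gompertz constant.

### A family of series

Let $\alpha$ be a partition, possibly empty, with $e_i$ parts equal to $i$. Write $|\alpha|=\sum ie_i$ and $\ell(\alpha)=\sum e_i$. Let $\Delta(\alpha)$ be the number of distinct parts, and let $\max\alpha$ be the largest part, taken to be $0$ if $\alpha$ is empty. Put
$$\omega(\alpha)=\frac{(2\ell(\alpha))!}{\prod_i(2e_i)!}\Bigl(\frac23\Bigr)^{\Delta(\alpha)}.$$

**Theorem 3.**

(a) We have $\gamma=\sum_{k\ge0}g_k3^{-k}$, where
$$g_{2j}=-\sum_{|\alpha|=j}(\max\alpha)\,\omega(\alpha),\qquad g_{2j+1}=2\sum_{|\alpha|+\ell(\alpha)=j}4^{\ell(\alpha)}\omega(\alpha).$$
Let $S_n=\sum_{k\le n}g_k3^{-k}$ and $T_n=3^{n+\lfloor\sqrt n\rfloor}$. Then $T_nS_n\in\mathbb Z$. For every $\kappa<1-\log_32=0.3690\ldots$ we have $|\gamma-S_n|<T_n^{-\kappa}$ for all large $n$.

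(b) For $s\ge1$, let $\rho_s\in(0,1)$ be the root of $2\rho^{s+1}=(1-\rho)^2$. Take for $g_k$ the coefficients of the power series $G_s$ defined in (6) below. Then the same conclusions hold for every $\kappa<1+\log_3\rho_s$. This bound tends to $1$ as $s\to\infty$.

The series in (a) begins
$$\gamma=\frac23-\frac{2/3}{3^2}-\frac2{3^4}+\frac{16/3}{3^5}-\frac8{3^6}+\frac{16/3}{3^7}-\frac{26}{3^8}+\cdots.$$

### Scope and credit

In Theorem 1, integer parts are taken only of the small quotients $N^2/k$. They select parameters in exact integral identities. The terms in Theorem 3(a) involve no integer parts at all. Theorem 3(b) uses the periodic ternary expansions of a finite list of fractions, independent of $n$. It is closer to digit arithmetic, so I regard Theorems 1 and 3(a) as the principal results.

I do not claim that these sequences satisfy linear recurrences with polynomial coefficients. None of the results proves irrationality.

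The linear form in Section 3 is Sondow's, with a shifted starting point. Replacing the logarithms in such forms by rational approximants is an idea of Prévost [9]; see also [4]. The new step is Lemma 4, which approximates all the logarithms to exponential accuracy with a single denominator of exponential size. The grouping of the harmonic series by number of digits in Section 5 is in the spirit of Vacca's classical series and of Burnol [3].

## 2. Many logarithms with one denominator

Expanding each $\ln(1+1/k)$ in powers of $1/k$ would put high powers of all the primes below $N$ into the common denominator. We avoid this by writing
$$\frac{k+1}{k}=\frac{(k+1)u_k}{ku_k}.$$
Both integers on the right lie within $2N$ of $N^2$. One polynomial approximation to the logarithm near $N^2$ therefore serves for every $k$.

Put $\eta=(2/N)^m$, so that $\eta\le1/(N^4W)$.

**Lemma 4.** For $1\le j\le N$ we have $d_mD\,L(j)\in\mathbb Z$ and
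$$\bigl|L(j)-\ln(N/j)\bigr|\le\eta\ln(N/j).$$

*Proof.* The polynomial $DP(y)=\prod_{i\le m}(M_i-y)$ has integer coefficients and constant term $D$. So $D(1-P(y))/y$ is an integer polynomial of degree $m-1$. Integrating it between integers gives $d_mD\lambda_k\in\mathbb Z$. Each $L(j)$ is an integer combination of the $\lambda_k$, which proves the first claim.

Let $N/2\le k<N$. Then $N^2-N<ku_k\le N^2$ and $u_k\le2N$, so
$$[ku_k,(k+1)u_k]\subset[N^2-N,\;N^2+2N].$$
Also $N^2\le M_i<N^2+N$, because $w_i\le N$. On the interval of integration we thus have $|M_i-y|\le2N$, and hence $|P(y)|\le\eta$. It follows that
$$\Bigl|\ln\frac{k+1}k-\lambda_k\Bigr|=\left|\int_{ku_k}^{(k+1)u_k}\frac{P(y)}y\,dy\right|\le\eta\ln\frac{k+1}k .$$
Summing over $j\le k<N$ proves the estimate for $j\ge N/2$. For $j<N/2$ it follows by downward induction, since $\ln(N/j)=\ln(N/(2j))+\ln2$ and $|L(N/2)-\ln2|\le\eta\ln2$. ∎

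## 3. Sondow's linear form

We give the proof for our parameters, following [12, Prop. 1]. Put
$$R(t)=\left(\frac{n!}{t(t+1)\cdots(t+n)}\right)^2,\qquad I=\sum_{v=h+1}^\infty\int_v^\infty R(t)\,dt .$$

**Lemma 5.** The numbers $c_1,\dots,c_n$ are positive, their sum is $Q$, and $d_nc_j\in\mathbb Z$. Moreover
$$I=Q\gamma-\sum_{k=0}^n\binom nk^2H_{h+k}+\sum_{j=1}^nc_j\ln(h+j) \tag{2}$$
and
$$\frac1{4N^2W}\le\frac IQ\le\frac{32}{49\,W}. \tag{3}$$

*Proof.* Evaluate $(t+k)^2R(t)$ and its logarithmic derivative at $t=-k$. This gives
$$R(t)=\sum_{k=0}^n\left(\frac{a_k}{(t+k)^2}+\frac{b_k}{t+k}\right),\qquad a_k=\binom nk^2,\quad b_k=2a_k(H_k-H_{n-k}).$$
Since $R(t)=O(t^{-4})$, the coefficients of $t^{-1}$ and $t^{-2}$ at infinity vanish. Thus
$$\sum_kb_k=0,\qquad \sum_kkb_k=\sum_ka_k=Q. \tag{4}$$

By definition $c_j=\sum_{k\ge j}b_k$. So $d_nc_j\in\mathbb Z$, and $\sum_{j=1}^n c_j=Q$ by (4). We have $b_{n-k}=-b_k$, and $b_k>0$ for $k>n/2$. Hence
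$$c_j=\sum_{k\ge\max(j,\,n+1-j)}b_k>0 .$$

Using $\sum b_k=0$, we find
$$\int_v^\infty R(t)\,dt=\sum_k\Bigl(\frac{a_k}{v+k}-b_k\ln(v+k)\Bigr).$$
The sum of these integrals over $h<v\le V$ equals
$$\sum_ka_k(H_{V+k}-H_{h+k})-\sum_kb_k\ln\frac{(V+k)!}{V!}+\sum_kb_k\ln\frac{(h+k)!}{h!}.$$
As $V\to\infty$, we have $H_{V+k}=\ln V+\gamma+o(1)$ and $\ln((V+k)!/V!)=k\ln V+o(1)$. The terms in $\ln V$ cancel by (4). The last sum is $\sum_jc_j\ln(h+j)$. This proves (2).

For a positive integer $j$ we have $R(j)=\bigl(j\binom{j+n}n\bigr)^{-2}$. Since $R$ decreases on $(0,\infty)$,
$$I\ge R(h+2)=\binom Nn^{-2}\left(\frac{h+1}{(N+1)(N+2)}\right)^2\ge\frac1{4N^2}\binom Nn^{-2}.$$
The last step is the inequality $(8n+1)(8n+2)\le16n(7n+1)$.

For the upper bound, note that $t^2(t+1)^2R(t)$ is non-increasing on $(0,\infty)$. Therefore
$$I\le\int_h^\infty tR(t)\,dt\le h^2(h+1)^2R(h)\int_h^\infty\frac{dt}{t^3}=\frac{(h+1)^2}{2h^2}\binom Nn^{-2}.$$
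As $h\ge7$, this proves (3). ∎

## 4. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1

*The error.* Substitute $\ln(h+j)=\ln N-\ln\frac N{h+j}$ in (2), and use $\sum c_j=Q$. Comparing with the definition of $\gamma_n$ gives
$$\gamma-\gamma_n=\frac IQ+\sum_{j=1}^n\frac{c_j}Q\Bigl(\ln\frac N{h+j}-L(h+j)\Bigr)-\bigl(\ln N-L(1)\bigr). \tag{5}$$
The weights $c_j/Q$ are positive and sum to $1$. So Lemma 4 yields
$$\Bigl|\gamma-\gamma_n-\frac IQ\Bigr|\le2\eta\ln N\le\frac{2\ln N}{N^4W}\le\frac1{8N^2W},$$
because $16\ln N\le N^2$ for $N\ge8$. Together with (3), this proves (1).

Stirling's formula gives
$$\ln W=\bigl(\ln4+2(8\ln8-7\ln7)\bigr)n+O(\ln n)=\sigma n+O(\ln n).$$

*Integrality.* The numbers $d_NH_{h+k}$, $d_nc_j$ and $d_mD\,L(j)$ are integers. Hence $q_n\gamma_n\in\mathbb Z$.

*The size of $q_n$.* By the definition of $m$,
$$m=(\sigma+o(1))\frac n{\ln n}.$$
Since $N^2\le M_i<N^2+N$, we get $\ln D=2\sigma n+o(n)$. The prime number theorem gives $\ln d_k\sim k$, so $\ln d_m=o(n)$.

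Let $\Pi$ be the product of the primes in $(n,8n]$. There are $(7+o(1))n/\ln n$ such primes, and $\ln\Pi=7n+o(n)$. Since $\sigma>7$, they all occur among $w_1,\dots,w_m$ when $n$ is large. As $w_i\mid M_i$, we then have $\Pi\mid D$.

So $d_n\Pi$ divides both $d_N$ and $d_nd_mD$, and
$$d_nd_mD\le\operatorname{lcm}(d_N,d_nd_mD)\le d_nd_mD\cdot\frac{d_N}{d_n\Pi}=d_nd_mD\,e^{o(n)}.$$
Thus $\ln q_n=(\ln4+1+2\sigma)n+o(n)=\tau n+o(n)$. ∎

### Proof of Corollary 2

(a) Integrality follows from $q_n\gamma_n\in\mathbb Z$ and $d_n\mid q_n$. The size bound follows from $\ln q_n=O(n)$. The error bound follows from (1), from $\sigma>7$, and from
$$\ln x=\sum_{j\ge1,\ j\text{ odd}}\frac2j\Bigl(\frac{x-1}{x+1}\Bigr)^j\qquad(x>0).$$

(b) By Lemma 4, $q_n(L(c)-L(b))$ is an integer and
$$|L(c)-L(b)-\ln x|\le\frac{2\ln N}{N^4W}.$$
This is $o(\gamma-\gamma_n)$ by the lower bound in (1).

(c) We use the classical expansion [14, Eq. 6.6.3]
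$$e^xE_1(x)=\sum_{k\ge0}\frac{x^k}{k!}(H_k-\gamma-\ln x).$$
It gives
$$\delta_n(x)-e^xE_1(x)=\bigl(\gamma+\ln x-\gamma_n(x)\bigr)\sum_{k\le J}\frac{x^k}{k!}-\sum_{k>J}\frac{x^k}{k!}(H_k-\gamma-\ln x).$$
By (b), the first term is asymptotic to $e^x(\gamma-\gamma_n)$. The second has absolute value at most $e^{O(J)}/J!$. Here $J=O(n/\ln n)$, and Stirling's formula gives
$$\ln J!=\sigma n+(\sigma+o(1))\frac n{\sqrt{\ln n}} .$$
Since $\gamma-\gamma_n=e^{-\sigma n+O(\ln n)}$, the second term is $o(\gamma-\gamma_n)$.

For large $n$ we have $J\le n$, so $q_nH_k\in\mathbb Z$ for $k\le J$. Hence $c^JJ!\,q_n$ is a denominator of $\delta_n(x)$. Its logarithm is $(\sigma+\tau)n+o(n)$. ∎

## 5. Proof of Theorem 3

### The generating functions

For $r\ge0$ define
$$\mu_r(z)=\sum_{\ell(\alpha)=r}\omega(\alpha)z^{2|\alpha|},\qquad \nu_r(z)=\sum_{\ell(\alpha)=r}(\max\alpha)\,\omega(\alpha)z^{2|\alpha|}.$$
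Both series are divisible by $z^{2r}$.

For a rational $y\ge0$, let $y=\sum_{i\ge0}y_i3^{-i}$ be its ternary expansion, taken to terminate when possible. Here $y_0=\lfloor y\rfloor$, and $y_i\in\{0,1,2\}$ for $i\ge1$. Put $\langle y\rangle=\sum_i y_iz^i$. This is a rational function of $z$ with value $y$ at $z=1/3$.

For an integer $s\ge0$ put $K=(3^s-1)/2$ and
$$G_s(z)=\langle H_K\rangle+\sum_{r\ge0}\left(\mu_r(z)\sum_{a=K+1}^{2K+1}\Bigl\langle\frac2{2a+1}\Bigr\rangle^{2r+1}-\bigl(s\mu_r(z)+\nu_r(z)\bigr)\sum_{a=K+1}^{3K+1}\Bigl\langle\frac1a\Bigr\rangle^{2r+1}\right). \tag{6}$$
For $s=0$ this reads
$$G_0(z)=\sum_{r\ge0}\bigl((2z)^{2r+1}\mu_r(z)-\nu_r(z)\bigr),$$
whose coefficients are the $g_k$ of part (a). We set $\rho_0=1/2$ and prove both parts together, writing $G_s(z)=\sum_k g_kz^k$.

### Step 1: moments

Let $\beta_1,\beta_2,\dots$ be independent random variables, each uniform on $\{-1,0,1\}$. For $0<z<1$ put
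$$X_j=\sum_{i=1}^j\beta_iz^i,\qquad X=\lim_{j\to\infty}X_j,\qquad \theta=\frac z{1-z}.$$
Then $|X|,|X_j|\le\theta$ and $|X-X_j|\le\theta z^j$.

The odd moments of $\beta_i$, $X_j$ and $X$ vanish. The even moments of $\beta_i$ of positive order equal $2/3$. The multinomial theorem therefore gives
$$\mathbb E X_j^{2r}=\sum_{\ell(\alpha)=r,\ \max\alpha\le j}\omega(\alpha)z^{2|\alpha|}.$$
Consequently
$$\mu_r(z)=\mathbb EX^{2r}\le\theta^{2r},\qquad \nu_r(z)=\sum_{j\ge0}\bigl(\mathbb EX^{2r}-\mathbb EX_j^{2r}\bigr)\le\frac{2r\,\theta^{2r}}{1-z}. \tag{7}$$
Every term of the sum over $j$ is non-negative.

### Step 2: convergence

The series $G_s$ is a difference of two power series with non-negative coefficients. By (7), both converge at $z$ if $\theta\langle y\rangle<1$ for each fraction $y=1/a$ or $y=2/(2a+1)$ occurring in (6).

For $s=0$ the conditions are $\theta<1$ and $2z\theta<1$. They hold for $z<1/2$.

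For $s\ge1$ we have $y\le1/(K+1)<3^{1-s}$. So $y_i=0$ for $i<s$, and
$$\theta\langle y\rangle\le\frac{2z^{s+1}}{(1-z)^2}<1\qquad(0<z<\rho_s).$$

Thus $G_s$ converges absolutely for $|z|<\rho_s$. We have $\rho_1=\sqrt2-1$, and $\rho_s$ increases to $1$ for $s\ge1$. In particular $\rho_s>1/3$ for all $s\ge0$.

### Step 3: the value at $1/3$

Take $z=1/3$. By uniqueness of balanced ternary expansions, $3^jX_j$ is uniform on the integers in $(-3^j/2,\,3^j/2)$. Hence $X$ is uniform on $[-\frac12,\frac12]$. For real $t\ge1$ it follows that
$$\sum_{r\ge0}\frac{\mu_r(1/3)}{t^{2r+1}}=\mathbb E\frac1{t+X}=\ln\frac{t+1/2}{t-1/2}.$$
Summing over $t=a+\frac12$ with $K<a\le2K+1$ gives $\ln2$. Summing over $t=a$ with $K<a\le3K+1$ gives $\ln3$. Therefore
$$G_s(1/3)=H_K+\ln2-s\ln3-Z,\qquad Z=\sum_{a=K+1}^{3K+1}\sum_{r\ge0}\frac{\nu_r(1/3)}{a^{2r+1}}. \tag{8}$$

The distribution of $3^jX_j$ also gives
$$\sum_{a=K+1}^{3K+1}\mathbb E\frac1{a+X_j}=\sum_{3^{s+j}/2<k<3^{s+j+1}/2}\frac1k .$$
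Insert the formula (7) for $\nu_r$ into $Z$, and interchange the non-negative sums. We obtain
$$\begin{aligned}
Z&=\sum_{j\ge0}\sum_{a=K+1}^{3K+1}\Bigl(\mathbb E\frac1{a+X}-\mathbb E\frac1{a+X_j}\Bigr)\\
&=\lim_{j\to\infty}\bigl(j\ln3-H_{(3^{s+j}-1)/2}+H_K\bigr)\\
&=H_K+\ln2-s\ln3-\gamma .
\end{aligned}$$
By (8), $G_s(1/3)=\gamma$.

### Step 4: denominators and error

A partition $\alpha$ that contributes to $g_k$ satisfies
$$\Delta(\alpha)(\Delta(\alpha)+1)\le2|\alpha|\le k .$$
The number $3^{\Delta(\alpha)}\omega(\alpha)$ is an integer, and each $\langle y\rangle$ has integer coefficients. Hence $3^{\lfloor\sqrt k\rfloor}g_k\in\mathbb Z$, and so $T_nS_n\in\mathbb Z$.

Let $1/3<\rho<\rho_s$. Step 2 gives $g_k=O(\rho^{-k})$, so
$$|\gamma-S_n|=O\bigl((3\rho)^{-n}\bigr).$$
Since $\ln T_n\sim n\ln3$, we get $|\gamma-S_n|<T_n^{-\kappa}$ for large $n$ whenever $\kappa<1+\log_3\rho$. Taking $\rho$ close to $\rho_s$ proves both parts. ∎
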